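\documentclass[final,3p,times,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}
\begin{frontmatter}
\title{Fisher information and sharp adaptive spectral density estimation for stationary real harmonizable symmetric $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One path of a stationary real harmonizable symmetric $\alpha$-stable process, $0<\alpha<2$, is observed at $n$ equidistant times. Although the process is not ergodic, we show that the Fisher information about its spectral density obeys Whittle's formula for Gaussian processes, up to a factor $J_\alpha\in(0,4/\alpha^2]$. We determine the asymptotic minimax risk for the log-spectral density, including its constant, on Sobolev ellipsoids of every order $\beta>1/2$. A single estimator attains this risk without knowledge of $\alpha$ or of the ellipsoid. For the density itself, a simple estimator attains the uniform rate $(\log n/n)^{\beta/(2\beta+1)}$ on H\"older balls of every order, and no choice of $n$ sampling times gives a better rate. Finally, the peaks of a tapered periodogram locate the random frequencies of the path at rate $n^{-1-1/\alpha}$, with a mixed stable limit.
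\end{abstract}
\end{frontmatter}

\section{Introduction}

Among the heavy-tailed analogues of stationary Gaussian processes, those which retain a spectral representation are the stationary real harmonizable symmetric $\alpha$-stable (SRH $S\alpha S$) processes
\begin{align*}
X(t)=\re\int_\R e^{itx}M(dx),\qquad t\in\R .
\end{align*}
Here $0<\alpha<2$ and $M$ is an isotropic complex $S\alpha S$ random measure \cite[Chapter 6]{ST}. We assume that its control measure has an even probability density $f$, the \emph{spectral density}. Such a process is not ergodic \cite{CHW}. Each path is a superposition of sinusoids whose frequencies are drawn once and for all from $f$, and time averages have random limits.

Nevertheless, $f$ can be recovered from one path. Masry and Cambanis \cite{MC} smoothed a fractional power of a tapered periodogram and proved consistency with rates of convergence. Hsing \cite{Hsing} studied limit laws and the choice of bandwidth for smoothed periodograms, and Sabre \cite{Sabre} treated equidistant sampling. These estimators are built for a given $\alpha$. Hoang and Spodarev \cite{HS} avoid the use of $\alpha$ by estimating the $N$ dominant frequencies and applying a kernel density estimator to them. They obtain an error $o(1/n)$ for each frequency \cite[Theorem 4]{HS}, and consistency for $f$ in the iterated limit in which first the sample size $n$ and then $N$ tend to infinity \cite[Corollary 2]{HS}. Their method is extended to stationary increments in \cite{HS2}. To our knowledge, neither the Fisher information nor any minimax lower bound has been obtained for this model.

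For Gaussian processes the picture is complete. The information is given by Whittle's formula, exact minimax constants of Pinsker's type \cite{Pinsker} are known \cite{Golubev}, and the experiment is asymptotically equivalent to observing $\log f$ in white noise \cite{GNZ}. Whittle's formula was recently extended to spherically invariant processes \cite{DAF}. These have one random scale, whereas an SRH $S\alpha S$ process has infinitely many, placed at random frequencies.

We prove that for every $\alpha\in(0,2)$ there is a constant $J_\alpha\in(0,4/\alpha^2]$ such that $n$ equidistant observations carry the Fisher information
\begin{align*}
J_\alpha\,\frac{n}{4\pi}\int_{-\pi}^{\pi}\left(\frac{g(x)}{f(x)}\right)^2dx+o(n)
\end{align*}
about a perturbation of $f$ in the direction $g$. Whittle's formula is the same expression with $J_\alpha$ replaced by $1$. Our main result, Theorem \ref{thm:sharp}, states that the minimax quadratic risk for $\log f$ on a Sobolev ellipsoid of order $\beta>1/2$ and squared radius $Q$ is asymptotically
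\begin{align}\label{eq:risk}
\mathcal R_n=\big((2\beta+1)Q\big)^{\frac1{2\beta+1}}\left(\frac{2\beta}{(\beta+1)J_\alpha n}\right)^{\frac{2\beta}{2\beta+1}},
\end{align}
and that one estimator attains it for all $\alpha$, $\beta$ and $Q$ simultaneously.

The likelihood has no usable form, so we cannot approximate it. Instead we define $J_\alpha$ as the best efficiency of statistics that are local in frequency, and show that no other statistic does better. The key step, Lemma \ref{lem:key}, is a variance inequality in the spirit of \cite{DKS,MB}. It is applied at the cost of a slightly longer observation window, a device also used in \cite{GNZ}. The passage from information to risk follows classical lines: the van Trees inequality \cite{GL,BL}, Le Cam's one-step correction, and blockwise shrinkage \cite{EP,CT}.

Section \ref{sec:prelim} fixes the notation and derives first bounds on the Fisher information from the LePage series. Section \ref{sec:info} computes the information asymptotically. Section \ref{sec:est} constructs a simple estimator of $f$ with the optimal rate, and then improves it to one with the optimal constant. Section \ref{sec:freq} returns to the frequency estimation problem of \cite{HS} and gives an exact rate and a limit law. The moment computations are collected in the appendix.

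\section{Preliminaries}\label{sec:prelim}

For a locally integrable $f\ge0$ on $\R$, let $I(v)=\re\int v\,dM$ be the integral with respect to an isotropic $S\alpha S$ random measure, normalized such that
\begin{align*}
\E e^{iI(v)}=e^{-[v]_f},\qquad [v]_f=\int|v(x)|^\alpha f(x)\,dx .
\end{align*}
The map $I$ is real-linear, and integrands with disjoint supports give independent variables. Put $[v,w]_f=[v]_f+[w]_f-[v-w]_f$. We omit the subscript if $f\equiv1$ on $\R$. The kernel $|a|^\alpha+|b|^\alpha-|a-b|^\alpha$ on $\mathbb C$ is twice the covariance of L\'evy's fractional Brownian field. Hence it equals $(\psi(a),\psi(b))$ for a continuous map $\psi$ into a real Hilbert space. In particular $[\cdot,\cdot]_f$ is positive semidefinite, and
\begin{align}\label{eq:cov}
\Cov\big(e^{iI(v)},e^{iI(w)}\big)=e^{-[v]_f-[w]_f}\big(e^{[v,w]_f}-1\big),\qquad
\big|\Cov\big(e^{iI(v)},e^{iI(w)}\big)\big|\le|[v,w]_f|\le2\int|vw|^{\alpha/2}f .
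\end{align}

For $2\pi$-periodic functions, the norms $\|\cdot\|_q$, the scalar product $\langle\cdot,\cdot\rangle$ and convolutions refer to the measure $dx/2\pi$ on $[-\pi,\pi]$. Functions on $[0,\pi]$ are extended evenly and periodically. We write $\phi_0=1$, $\phi_k(x)=\sqrt2\cos kx$ and $\omega_q(u,h)=\sup_{|t|\le h}\|u(\cdot+t)-u\|_q$. The letter $C$ denotes constants which do not depend on $n$ or on the member of the class of densities under consideration.

\subsection{Equidistant sampling}

With $\lambda_\alpha=(2\pi)^{-1}\int_0^{2\pi}|\cos x|^\alpha dx$, an SRH $S\alpha S$ process satisfies \cite[Proposition 6.6.3]{ST}
\begin{align*}
\E\exp\Big\{i\sum_js_jX(t_j)\Big\}=\exp\Big\{-\lambda_\alpha\int_\R\Big|\sum_js_je^{it_jx}\Big|^\alpha f(x)\,dx\Big\}.
\end{align*}
If $t_j=j\delta$, this depends on $f$ only through $\sum_kf(\cdot+2\pi k/\delta)$. No method can therefore recover more than this periodization, which agrees with $f$ on $[-\pi/\delta,\pi/\delta]$ if $f$ vanishes elsewhere. We choose the time unit such that $\delta=1$ and let $f$ denote the periodization from now on. It belongs to the set $\mathcal D$ of even $2\pi$-periodic functions $f\ge0$ with $\int_{-\pi}^\pi f=1$. The sample is $X(1),\dots,X(n)$, and we may write
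\begin{align*}
X_t:=(2\lambda_\alpha)^{-1/\alpha}X(t)=I(e^{it\cdot})\quad\text{for the density }f\one_{[0,\pi]} .
\end{align*}
Observing the sample thus amounts to observing $I(v)$ for all $v$ in the real span $V_n$ of $e^{ix},\dots,e^{inx}$.

\subsection{Series representation and Fisher information}

\begin{definition}
Let $V$ be a real vector space of bounded continuous complex functions, and let $f\ge0$ and $g$ be integrable on $\R$. Set
\begin{align}\label{eq:var}
\I(V;f,g)=\sup\Big\{2\sum_rc_r[v_r]_g-\sum_{r,q}c_rc_q\big(e^{[v_r,v_q]_f}-1\big)\Big\},
\end{align}
where the supremum runs over all finite families $c_r\in\R$, $v_r\in V$. For even periodic $f,g$ write $\I_n(f,g)=\I(V_n;f\one_{[0,\pi]},g\one_{[0,\pi]})$.
\end{definition}

\begin{lem}\label{lem:gauss}
Let $V$ have dimension $d<\infty$ and consist of real-analytic functions, and let $f$ be positive on some interval. Denote by $P_f$ the law of $(I(v))_{v\in V}$. There is a measure $\mu$ on $\R$ of total mass $d$ with the following properties.
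\begin{enumerate}
\item[(i)] Let $f_\tau=fe^{h_\tau}$, where $\tau\mapsto h_\tau$ is continuously differentiable in the uniform norm, $h_0=0$ and $h=\partial_\tau h_\tau|_{\tau=0}$. The densities of $P_{f_\tau}$ are absolutely continuous in $\tau$, and expectations of bounded statistics may be differentiated under the integral. The Fisher information at $\tau=0$ equals $\I(V;f,fh)$ and is at most $2\alpha^{-2}\int h^2d\mu$.
\item[(ii)] If $|h|\le1/2$, the Kullback--Leibler divergence satisfies $KL(P_{f(1+h)}\Vert P_f)\le C_\alpha\int h^2d\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the LePage series with Gaussian coefficients \cite[Sections 6.4, 6.6]{ST}. Let $\Gamma_k$ be Poisson arrival times and let $Z_k$ be i.i.d.\ with density proportional to $f$. Given these, $(I(v))_{v\in V}$ is centered Gaussian with variance $\sum_kA_k|v(Z_k)|^2$, where $A_k$ is a constant multiple of $\Gamma_k^{-2/\alpha}$. This quadratic form is a.s.\ nondegenerate, because the $Z_k$ are dense in an interval. Choose an orthonormal basis $u_1,\dots,u_d$ for it and set
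\begin{align*}
\mu=\E\sum_kA_k\sum_i|u_i(Z_k)|^2\delta_{Z_k},\qquad T(h)=\Big(\sum_kA_kh(Z_k)\re(u_i\bar u_j)(Z_k)\Big)_{i,j\le d}.
\end{align*}
The measure $\mu$ has mass $d$ and does not depend on the basis. The matrix $T(h)$ is the compression to $V$ of multiplication by $h$ in $L^2(\sum_kA_k\delta_{Z_k})$. Hence its Hilbert--Schmidt norm satisfies $\E\|T(h)\|_{HS}^2\le\int h^2d\mu$.

Passing to $f_\tau$ multiplies $A_k$ by $e^{2h_\tau(Z_k)/\alpha}$. The conditional Gaussian score at $\tau=0$ therefore has variance $\frac12\|T(2h/\alpha)\|_{HS}^2\le2d\alpha^{-2}\sup|h|^2$, and such a bound holds locally uniformly in $\tau$. Fubini's theorem and dominated convergence give the regularity assertions. They also show that the score $S$ of $P_{f_\tau}$ is the conditional expectation of the Gaussian score given the observation. This yields $\E S^2\le2\alpha^{-2}\int h^2d\mu$.

For $Y=-\sum_rc_re^{[v_r]_f}e^{iI(v_r)}$, the expression in \eqref{eq:var} with $g=fh$ equals $2\E[YS]-\E|Y-\E Y|^2$, which is at most $\E S^2$. The score is an even function of the observation. Cosine polynomials are among the $Y$ and are dense in the even square-integrable functions. So the supremum equals $\E S^2$.

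In (ii) the conditional covariance is $\mathrm{Id}+T$ with $T=T((1+h)^{2/\alpha}-1)$. Its spectrum lies in $[2^{-2/\alpha},2^{2/\alpha}]$, so the conditional divergence is at most $C_\alpha\|T\|_{HS}^2$. Convexity of the divergence completes the proof.
\end{proof}

\begin{lem}\label{lem:prop}
\begin{enumerate}
\item[(i)] $\I(V;f,g)^{1/2}$ is subadditive in $g$ and increasing in $V$, and $\I(V;af,bg)=(b/a)^2\I(V;f,g)$ for $a>0$, $b\in\R$.
\item[(ii)] $\I(V;\sum_jf_j,\sum_jg_j)\le\sum_j\I(V;f_j,g_j)$ for finite sums. In particular, $\I$ is decreasing in $f$.
\item[(iii)] For bounded even periodic $f,g$ with $\inf f>0$ we have $\I_n(f,g)\le4\alpha^{-2}n\|g\|_2^2/(\inf f)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:var}, $\I^{1/2}$ is the dual norm of a linear functional which depends linearly on $g$. This and the substitution $v_r\to a^{-1/\alpha}v_r$ give (i).

For (ii) put $k_j=e^{[\cdot,\cdot]_{f_j}}-1$. The kernel $\prod_j(1+k_j)-1-\sum_jk_j$ is a sum of products of the $k_j$, hence positive semidefinite. Insert this into \eqref{eq:var}. Monotonicity follows since $\I(V;f,0)=0$.

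In (iii) we may assume $f\equiv1$. As $|v|$ is even for $v\in V_n$, we may replace $[0,\pi]$ by $[-\pi,\pi]$, and then enlarge $V_n$ to its complex span. This space has real dimension $2n$ and is invariant under translations. So the measure of Lemma \ref{lem:gauss} is rotation invariant, that is, $\mu(dx)=n\,dx/\pi$.
\end{proof}

\section{Asymptotic Fisher information of a single path}\label{sec:info}

Although $X$ is not ergodic in time, its tapered Fourier transform behaves locally like a stable moving average in the frequency variable. We first describe the statistics that exploit this.

\begin{definition}
A \emph{local statistic} consists of tapers $w_1,\dots,w_d\in C_c^\infty((0,1);\mathbb C)$ and a real-valued function $F(y)=\int_{\R^d}e^{is\cdot y}\nu(ds)$, where $\nu$ is a complex measure whose total variation has finite moments of all orders.
\end{definition}

Let $v_j(u)=\int w_j(t)e^{itu}dt$. For the density $1$ on $\R$, consider the stationary process $\eta(u)=(I(v_j(\cdot-u)))_{j\le d}$ and put
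\begin{align*}
m_F(a)=\E F\big(a^{1/\alpha}\eta(0)\big),\qquad b_F=m_F'(1),\qquad\sigma_F^2=\int_\R\Cov\big(F(\eta(0)),F(\eta(u))\big)\,du .
\end{align*}
By \eqref{eq:cov} and dominated convergence, these quantities are finite and continuous in $\alpha$. Moreover $\sigma_F^2\ge0$, being the integral of a covariance function. We define
\begin{align}\label{eq:J}
J_\alpha=2\pi\sup_F\,(2b_F-\sigma_F^2),
\end{align}
where the supremum runs over all local statistics. Considering multiples of $F$ gives $b_F^2\le J_\alpha\sigma_F^2/2\pi$, and a small multiple of $-\cos y$ shows that $J_\alpha>0$. As a supremum of continuous functions, $J_\alpha$ is lower semicontinuous in $\alpha$. Replacing $F$ by $Fe^{-\epsilon|y|^2}$ and letting $\epsilon\to0$, we see that Schwartz functions $F$ suffice in \eqref{eq:J}.

The sample counterpart of $\eta$ is
\begin{align*}
\xi(x)=\Big(2n^{1/\alpha-1}\sum_{t=1}^nX_t\re\big(w_j(t/n)e^{-itx}\big)\Big)_{j\le d},\qquad x\in[0,\pi].
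\end{align*}
A sequence of continuous even periodic functions $u_n$ is called \emph{regular} if it is uniformly bounded and $\omega_\infty(u_n,1/n)\to0$.

\begin{lem}\label{lem:local}
Let $F$ be a local statistic and let $f,c$ be even periodic functions with values in $[0,L]$. Put $U(x)=F(c(x)^{1/\alpha}\xi(x))$ and $\bar U=U-\E U$, and let $a$ be a bounded function on $[0,\pi]$.
\begin{enumerate}
\item[(i)] $|\E U-m_F(cf)|\le C\Omega_f$, where $\Omega_f(x)=\int_\R|f(x+u/n)-f(x)|(1+|u|)^{-3}du+(1+n|\sin x|)^{-2}$.
\item[(ii)] $\Var\langle U,a\rangle\le C\|a\|_2^2/n$.
\item[(iii)] For every $\gamma>0$, with probability $1-O(n^{-6})$,
$$|\langle\bar U,a\rangle|\le C\big(\|a\|_2\sqrt{\log n/n}+\|a\|_\infty n^{\gamma-1}\log n\big).$$
\item[(iv)] $\Var\sum_{k\in B}\langle\bar U,\phi_k\rangle^2\le C|B|/n^2$ for every set $B\subset\{0,\dots,\lceil\sqrt n\rceil\}$.
\item[(v)] If $f,g,a$ run through regular sequences, $f\ge1/L$ and $c=1/f$, then
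\begin{align*}
n\Var\int_0^\pi aU=\sigma_F^2\int_0^\pi a^2+o(1),\qquad\partial_\tau\E_{f+\tau g}\int_0^\pi aU\,\Big|_{\tau=0}=b_F\int_0^\pi\frac{ag}f+o(1).
\end{align*}
\end{enumerate}
All estimates are locally uniform in $\alpha$.
\end{lem}

The proof is given in \ref{app}. The next lemma bounds the information of \emph{all} statistics in terms of $J_\alpha$. It is an exact inequality for every $n$.

\begin{lem}\label{lem:key}
Let $\chi(x)=\int w(t)e^{itx}dt$, where $w$ is smooth with compact support in an open interval of length $\Lambda$. Suppose that $|\chi|\le1$, and put $p=|\chi|^{\alpha/2}$. Then
\begin{align*}
\I(V_n;p,p^2)\le\frac{J_\alpha}{2\pi}\,(n+\Lambda)\int_\R p(x)\,dx .
\end{align*}
\end{lem}
\begin{proof}
Multiplying $\chi$ by a character, we may take the interval to be $(0,\Lambda)$. Fix $c_r\in\R$ and $v_r\in V_n$, and write the expression in \eqref{eq:var} as $2b-\mathcal Q$. Put $T=n+\Lambda$ and $u_r=\chi v_r$. The functions $T^{-1/\alpha}u_r(\cdot/T)$ are Fourier transforms of tapers on $(0,1)$. With these tapers, $F(y)=-\sum_rc_re^{[u_r]}\cos y_r$ is a local statistic, and
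$$b_F=\sum_rc_r[u_r]=\sum_rc_r[v_r]_{p^2}=b.$$
Replacing $\cos y_r$ by $e^{iy_r}$ adds the integrated covariance of the imaginary part, which is nonnegative. Thus \eqref{eq:cov} gives
\begin{align}\label{eq:fock}
\sigma_F^2\le T\int_\R\sum_{r,q}c_rc_q\big(e^{[u_r,u_q(\cdot-t)]}-1\big)\,dt=T\sum_{k\ge1}\frac1{k!}\int_\R\int_{\R^k}\big(H_k(\mathbf x),H_k(\mathbf x-t)\big)\,d\mathbf x\,dt ,
\end{align}
where $H_k(\mathbf x)=\sum_rc_r\,\psi(u_r(x_1))\otimes\dots\otimes\psi(u_r(x_k))$ and $\mathbf x-t=(x_1-t,\dots,x_k-t)$.

Define $G_k$ in the same way with $v_r$ in place of $u_r$, and let $P(\mathbf x)=p(x_1)\cdots p(x_k)$. Expanding the exponential in $\mathcal Q$ yields
\begin{align*}
\mathcal Q=\sum_{k\ge1}\frac1{k!}\int_{\R^k}P(\mathbf x)\|G_k(\mathbf x)\|^2d\mathbf x .
\end{align*}
Since $(\psi(za),\psi(zb))=|z|^\alpha(\psi(a),\psi(b))$ for complex $z,a,b$, we have $\|H_k\|=P\|G_k\|$. Consequently
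\begin{align*}
\big|\big(H_k(\mathbf x),H_k(\mathbf x-t)\big)\big|\le\tfrac12P(\mathbf x)P(\mathbf x-t)\big(\|G_k(\mathbf x)\|^2+\|G_k(\mathbf x-t)\|^2\big).
\end{align*}
As $p\le1$, we have $\int P(\mathbf x-t)\,dt\le\int p$ for all $k$ and $\mathbf x$. Hence the series in \eqref{eq:fock} converges absolutely and $\sigma_F^2\le T\mathcal Q\int p$. It follows that $b^2\le(J_\alpha/2\pi)\,T\mathcal Q\int p$, which implies $2b-\mathcal Q\le(J_\alpha/2\pi)\,T\int p$.
\end{proof}

\begin{thm}\label{thm:info}
For every $\alpha\in(0,2)$ we have $0<J_\alpha\le4/\alpha^2$. If $f_n$ and $g_n$ are regular sequences with $\inf_{n,x}f_n(x)>0$, then
\begin{align*}
\I_n(f_n,g_n)=J_\alpha\,\frac n{4\pi}\int_{-\pi}^\pi\Big(\frac{g_n}{f_n}\Big)^2dx+o(n).
\end{align*}
\end{thm}
\begin{proof}
We drop the index of $f_n$ and $g_n$. Given a local statistic $F$, take $c=1/f$ and $Y=n\int_0^\pi(g/f)U$. If $S$ is the score, then Lemmas \ref{lem:gauss}(i) and \ref{lem:local}(v) give
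\begin{align*}
\I_n(f,g)\ge2\E[YS]-\Var Y=n\,(2b_F-\sigma_F^2)\int_0^\pi(g/f)^2+o(n).
\end{align*}
For $f=g=1$ the left side is at most $2n/\alpha^2$ by Lemma \ref{lem:gauss}, so $J_\alpha\le4/\alpha^2$. Taking the supremum over $F$ proves the lower bound.

For the upper bound, fix $\epsilon\in(0,1/2)$. Let $\varphi\ge0$ be an even Schwartz function with integral $1$ and compactly supported Fourier transform. Let $\chi$ be the convolution of the indicator of $[\epsilon^2/4,1-\epsilon^2/4]$ with $\varsigma^{-1}\varphi(\cdot/\varsigma)$. Then $0\le\chi\le1$, and $\chi$ is symmetric about $1/2$. As $\varsigma\to0$, it tends to $1$ inside this interval, and it is at most $C_\kappa(\varsigma/r)^\kappa$ at distance $r$ from it, for every $\kappa$. So for small $\varsigma$ the function $p=\chi^{\alpha/2}$ satisfies
\begin{align*}
\sum_{j\in\mathbb Z}p(x-j)\le1+\epsilon,\qquad\int_\R p\le1+\epsilon,\qquad\int_0^1\Big(1-\sum_{j\in\mathbb Z}p(x-j)^2\Big)^2dx\le\epsilon^2 .
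\end{align*}
Let $\Lambda$ be as in Lemma \ref{lem:key} for this $\chi$. Put $m=\lfloor\epsilon n/\Lambda\rfloor$, $\ell=\pi/m$, $x_j=(j+\frac12)\ell$ and $p_j(x)=p(x/\ell-j)$. Applied to $\chi(x/\ell-j)$, the lemma gives
\begin{align}\label{eq:block}
\I(V_n;p_j,p_j^2)\le(1+\epsilon)^2J_\alpha n\ell/2\pi .
\end{align}
Let $\tilde f=\sum_{j\in\mathbb Z}f(x_j)p_j$ and $\tilde g=\sum_{j\in\mathbb Z}g(x_j)p_j^2$. Since $n\ell$ is bounded and $p$ decays rapidly, regularity implies that $\tilde f\le(1+2\epsilon)f$ for large $n$, and that $\|g-\tilde g\|_2\le\epsilon\|g\|_\infty+o(1)$.

Reflection and translation by $2\pi$ permute the $p_j$ and leave $f$, $g$ and $|v|$, $v\in V_n$, unchanged. Therefore $\I_n(\tilde f,\tilde g)=\I(V_n;\sum_{j=0}^{m-1}f(x_j)p_j,\sum_{j=0}^{m-1}g(x_j)p_j^2)$. By Lemma \ref{lem:prop}(i),(ii) and \eqref{eq:block},
\begin{align*}
\I_n(f,\tilde g)\le(1+2\epsilon)^2\sum_{j=0}^{m-1}\frac{g(x_j)^2}{f(x_j)^2}\,\I(V_n;p_j,p_j^2)\le(1+2\epsilon)^4\,\frac{J_\alpha n}{2\pi}\int_0^\pi(g/f)^2+o(n).
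\end{align*}
Lemma \ref{lem:prop}(iii) gives $\I_n(f,g-\tilde g)\le(C\epsilon^2+o(1))n$, with $C$ independent of $\epsilon$. Now use the subadditivity of $\I_n^{1/2}$ and let $\epsilon\to0$.
\end{proof}

\section{Spectral density estimation}\label{sec:est}

\subsection{Characteristic function method and optimal rates}

As in the estimation of stable laws \cite{Kou}, we take the logarithm of an empirical characteristic function. The average is taken over neighbouring frequencies. Fix a real taper $w\not\equiv0$ in $C_c^\infty(0,1)$. Let $K_N$ be the de la Vall\'ee Poussin kernel. It has degree less than $2N$, reproduces trigonometric polynomials of degree $N$, and satisfies $\|K_N\|_1\le3$ and $\|K_N\|_\infty\le3N$ \cite[Chapter III]{Zyg}. Put
\begin{align*}
D(x)=\frac1n\sum_{t=1}^nw(t/n)X(t)\cos tx,\qquad\Phi_s=K_N*\cos(sD).
\end{align*}
Let $\hat s$ be the smallest $s\in\{1,2,4,\dots,2^n\}$ with $\min\Phi_{2s}<1/2$, and define
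\begin{align}\label{eq:fhat}
\hat f(x)=\frac{\log\Phi_{\hat s}(x)}{\int_{-\pi}^\pi\log\Phi_{\hat s}(y)\,dy}.
\end{align}
We truncate $\hat f$ to $[0,n]$ and set $\hat f=1/2\pi$ if \eqref{eq:fhat} is undefined. The estimator does not involve $\alpha$.

\begin{prop}\label{prop:pilot}
Let $f$ range over an equicontinuous subset of $\mathcal D$, and let $N\to\infty$ with $N\le n^{1-\epsilon}$ for some $\epsilon>0$. With probability $1-O(n^{-4})$ we have, for all $q\in[1,\infty]$,
\begin{align*}
\|\hat f-f\|_q\le C\Delta_q,\qquad\Delta_q=\sqrt{\frac{N\log n}n}+\omega_q(f,1/n)+\sup_{0\le\tau\le8\pi}\big\|K_N*e^{-\tau f}-e^{-\tau f}\big\|_q .
\end{align*}
\end{prop}
\begin{proof}
The densities have a common bound $L$, and $\Delta_\infty\to0$ uniformly. The function $U=\cos(sD)$ has the form considered in Lemma \ref{lem:local}, with $F=\cos$ and a constant $c$ proportional to $s^\alpha/n$. Here $m_F(cf)=e^{-\tau f}$, where $\tau=\tau(s)=c_{\alpha,w}s^\alpha/n$ and $c_{\alpha,w}>0$.

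There are $O(\log n)$ dyadic $s\ge1$ with $\tau(s)\le8\pi$. By Bernstein's inequality for derivatives, the maximum of $|K_N*\bar U|$ is at most twice its maximum on a grid of $16N$ points. Lemma \ref{lem:local}(iii) with $\gamma<\epsilon/2$ therefore gives
\begin{align}\label{eq:sup}
\|K_N*\bar U\|_\infty\le C\sqrt{N\log n/n}
\end{align}
for all these $s$, with probability $1-O(n^{-4})$. Also $\||K_N|*\Omega_f\|_q\le C(\omega_q(f,1/n)+N/n)$. By Lemma \ref{lem:local}(i), on the same event
\begin{align}\label{eq:Phi}
\|\Phi_s-e^{-\tau(s)f}\|_q\le C\Delta_q\quad\text{for all these }s .
\end{align}
Doubling $s$ multiplies $\tau$ by $2^\alpha<4$, so some dyadic $s$ has $\tau(s)\in[2\pi,8\pi]$. Since $\max f\ge1/2\pi$, this $s$ satisfies $\min\Phi_s\le e^{-1}+o(1)<1/2$. Hence $\tau(2\hat s)\le8\pi$. On the other hand, $\min\Phi_{2\hat s}<1/2$ forces $\tau(2\hat s)L\ge1/2$ for large $n$. Thus $\tau(\hat s)\in[1/8L,8\pi]$. As $e^{-\tau f}$ is bounded below, \eqref{eq:Phi} yields $\|\log\Phi_{\hat s}+\tau(\hat s)f\|_q\le C\Delta_q$. Divide by the integral and use $\int_{-\pi}^\pi f=1$ and $\Delta_1\le\Delta_q$.
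\end{proof}

For $\beta>0$ and $L>1/2\pi$, let $\mathcal H(\beta,L)$ be the set of $f\in\mathcal D$ whose H\"older norm of order $\beta$ is at most $L$. These densities may vanish on whole intervals.

\begin{thm}\label{thm:rate}
Let $\alpha\in(0,2)$.
\begin{enumerate}
\item[(i)] If $f\in\mathcal D$ is continuous and $N$ is as in Proposition \ref{prop:pilot}, then $\|\hat f-f\|_\infty\to0$ a.s.\ as $n\to\infty$.
\item[(ii)] For $N=\lceil(n/\log n)^{1/(2\beta+1)}\rceil$ we have $\sup_{f\in\mathcal H(\beta,L)}\E\|\hat f-f\|_\infty\le C(\log n/n)^{\beta/(2\beta+1)}$.
\item[(iii)] Let $X$ have the spectral density $f\one_{[-\pi,\pi]}$. There is a $c>0$ such that, for large $n$, for all $t_1,\dots,t_n\in\R$ and every estimator $\tilde f$ based on $X(t_1),\dots,X(t_n)$ and $\alpha$,
$$\sup_{f\in\mathcal H(\beta,L)}\E\|\tilde f-f\|_\infty\ge c(\log n/n)^{\beta/(2\beta+1)}.$$
\end{enumerate}
\end{thm}
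\begin{proof}
Part (i) follows from Proposition \ref{prop:pilot} and the Borel--Cantelli lemma.

In (ii), the functions $e^{-\tau f}$ have bounded H\"older norms. By Jackson's theorem, the last term of $\Delta_\infty$ is $O(N^{-\beta})$. Moreover $\omega_\infty(f,1/n)=O(n^{-\min(\beta,1)})$, and the exceptional event contributes $O(n^{-3})$.

For (iii), take $N$ as in (ii) and a nonzero $\varphi\in C_c^\infty(0,1)$ with integral zero. On $[0,\pi]$ put $f_0=1/2\pi$ and $f_j=f_0(1+h_j)$, where $h_j(x)=c_0N^{-\beta}\varphi(Nx/\pi-j+1)$ for $1\le j\le N$. For small $c_0$ these densities lie in $\mathcal H(\beta,L)$, and their mutual distances are at least a constant times $N^{-\beta}$. Apply Lemma \ref{lem:gauss}(ii) to the real span of the $e^{it_jx}$, which has dimension at most $n$. Since the $h_j$ have disjoint supports,
\begin{align*}
\frac1N\sum_{j=1}^NKL(P_{f_j}\Vert P_{f_0})\le\frac{C}N\int\sum_jh_j^2\,d\mu\le Cc_0^2\,nN^{-2\beta-1}\le\frac{\log N}{10}
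\end{align*}
for small $c_0$. By Fano's lemma \cite[Theorem 2.5]{Tsy}, this bound implies that every test among $f_0,\dots,f_N$ has maximal error probability bounded away from zero. The claim follows.
\end{proof}

\subsection{Efficient estimator and exact minimax risk}

Write $\theta=\log f$ and $\theta_k=\langle\theta,\phi_k\rangle$. Let $\mathcal S(\beta,Q)$ be the set of $f\in\mathcal D$ with $\sum_{k\ge1}k^{2\beta}\theta_k^2\le Q$, and recall $\mathcal R_n$ from \eqref{eq:risk}.

\begin{thm}\label{thm:sharp}
There is a sequence of estimators $\hat\theta_n$, depending only on $X(1),\dots,X(n)$, such that for all $\alpha\in(0,2)$, $\beta>1/2$ and $Q>0$,
\begin{align*}
\sup_{f\in\mathcal S(\beta,Q)}\E\|\hat\theta_n-\log f\|_2^2\ \sim\ \inf_{\tilde\theta}\sup_{f\in\mathcal S(\beta,Q)}\E\|\tilde\theta-\log f\|_2^2\ \sim\ \mathcal R_n\qquad(n\to\infty).
\end{align*}
The infimum runs over all estimators, including those which use $\alpha$, $\beta$ and $Q$.
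\end{thm}
\begin{proof}
Put $\rho_\alpha=2/J_\alpha$ and $r_n=n^{-\beta/(2\beta+1)}$. Pinsker's weights are
\begin{align*}
l_k=\big(1-(k/k_*)^\beta\big)_+,\qquad k_*^{2\beta+1}=\frac{(\beta+1)(2\beta+1)Qn}{\beta\rho_\alpha}.
\end{align*}
Comparing sums with integrals gives
\begin{align}\label{eq:pinsker}
\frac{\rho_\alpha}n\sum_kl_k\sim Qk_*^{-2\beta}+\frac{\rho_\alpha}n\sum_kl_k^2\sim\mathcal R_n\asymp r_n^2,\qquad\frac{\rho_\alpha}n\sum_{1\le k<k_*}k^{2\beta}\frac{l_k}{1-l_k}\to Q .
\end{align}

\emph{Step 1: lower bound.} Fix a small $\epsilon>0$. Let $\zeta_k$ be i.i.d.\ with a smooth compactly supported density, second moment at most $1-\epsilon$ and Fisher information at most $1+2\epsilon$. A smoothly truncated normal law will do. Put $\theta_k=s_k\zeta_k$ with $s_k^2=\rho_\alpha l_k/(n(1-l_k))$ for $\epsilon k_*\le k<k_*$. The other $\theta_k$, $k\ge1$, are zero, and $\theta_0$ is determined by $f\in\mathcal D$.

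We have $\sum_{k\ge1}|\theta_k|\le Ck_*n^{-1/2}\to0$ because $\beta>1/2$. So $f\to1/2\pi$ uniformly on the support of this prior. The derivative of $f$ with respect to $\theta_k$ is $f(\phi_k-\int_{-\pi}^\pi\phi_kf)$, and $k_*=o(n)$. By Theorem \ref{thm:info}, the Fisher information for $\theta_k$ is therefore $(1+o(1))n/\rho_\alpha$, uniformly in $k$ and on the support.

The van Trees inequality \cite{GL} states that the quadratic Bayes risk for a real parameter is at least the reciprocal of the sum of the prior's information and the mean information of the model. Lemma \ref{lem:gauss}(i) provides the required regularity. Applied to $\theta_k$ with the other coordinates fixed, it shows that the Bayes risk for $\theta_k$ is at least
\begin{align*}
\big((1+2\epsilon)s_k^{-2}+(1+o(1))n/\rho_\alpha\big)^{-1}\ge(1+3\epsilon)^{-1}\rho_\alpha l_k/n .
\end{align*}
By \eqref{eq:pinsker}, the sum over $k$ is at least $(1-C\epsilon)\mathcal R_n$, with $C$ independent of $\epsilon$.

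Each term of $\sum k^{2\beta}\theta_k^2$ is $O(1/k_*)$, and the mean of this sum is at most $(1-\epsilon+o(1))Q$. By Hoeffding's inequality, $f\notin\mathcal S(\beta,Q)$ has prior probability $O(e^{-ck_*})$. We may assume that the estimates of the $\theta_k$ lie in $[-\sqrt Q,\sqrt Q]$, so this event contributes $o(r_n^2)$ to the Bayes risk. Letting $\epsilon\to0$ proves the lower bound.

In the remaining steps all estimates are uniform on $\mathcal S(\beta,Q)$ and locally uniform in $(\alpha,\beta,Q)$. We work on an event $\mathcal G$ of probability $1-O(n^{-4})$, on which the deviation bounds used below hold. The final estimator is truncated to $[-n,n]$ and set to zero if undefined. The complement of $\mathcal G$ then contributes $O(n^{-2})$ to the risk.

\emph{Step 2: pilot estimators.} Use \eqref{eq:fhat} with $N=\lceil\sqrt n\rceil$. The periodic Sobolev space $H^\beta$ is a Banach algebra. Hence $\theta$, $f$ and $e^{\pm\tau f}$, $0\le\tau\le8\pi$, are bounded in $H^\beta$, and $f$ is bounded below. For $u$ in a bounded subset of $H^\beta$,
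\begin{align*}
\|K_N*u-u\|_2\le CN^{-\beta},\qquad\|K_N*u-u\|_\infty\le CN^{1/2-\beta},\qquad\omega_2(u,1/n)\le Cn^{-1/2}.
\end{align*}
Put $\bar\theta=K_N*\log\hat f$ and write $z=\bar\theta-\theta=z_1+z_2$. Here $z_2=K_N*\theta-\theta$ is deterministic, and $z_1$ has degree less than $2N$. Proposition \ref{prop:pilot} and the inequality $\|u\|_4^2\le\|u\|_2\|u\|_\infty$ give
\begin{align}\label{eq:z}
\|z\|_\infty\le C,\qquad\|z_1\|_2^2+\|z_2\|_2^2\le Cn^{-1/2}\log n,\qquad\|z\|_4^2\le C\big(n^{-1/2}\log n+n^{1/4-\beta}\big)=o(r_n).
\end{align}
The last relation holds because $\beta-\frac14>\beta/(2\beta+1)$ for $\beta>\frac12$.

Next define $\hat\alpha=\log_2\big(\int\log\Phi_{\hat s}\big/\int\log\Phi_{\hat s/2}\big)$, with integrals over $[-\pi,\pi]$. For a dyadic $s$ with $\tau=\tau(s)\le8\pi$, put $u=e^{\tau f}$ and $U=\cos(sD)$. Taylor's formula and \eqref{eq:Phi} give
\begin{align*}
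\int\log\Phi_s=-\tau+\int(K_N*u)(U-u^{-1})+\int(K_N*u-u)u^{-1}+O(\Delta_2^2).
\end{align*}
The first integral on the right is $O(\sqrt{\log n/n})$ by Lemma \ref{lem:local}(i),(iii). The second is $O(N^{-2\beta})$, since $K_N*u-u$ has no frequencies up to $N$. As $\tau(\hat s)=2^\alpha\tau(\hat s/2)$ is bounded below, we obtain
\begin{align}\label{eq:alpha}
|\hat\alpha-\alpha|\le Cn^{-1/2}\log n .
\end{align}

\emph{Step 3: one-step correction.} For the moment $\alpha$ is known. Let $F$ be a local statistic given by a Schwartz function, and let $\rho>0$. Call the pair $(F,\rho)$ \emph{admissible} at $\alpha$ if $\sigma_F^2<\pi\rho\,b_F^2$. This is an open condition on $\alpha$. By \eqref{eq:J}, the infimum of the admissible values of $\rho$ is $\rho_\alpha$. For an admissible pair put
\begin{align*}
G=\frac{F-m_F(1)}{b_F},\qquad Y(x)=\bar\theta(x)+G\big(e^{-\bar\theta(x)/\alpha}\xi(x)\big).
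\end{align*}
The function $G_1(y)=1-\alpha^{-1}y\cdot\nabla G(y)$ is again a local statistic, and $m_G(1)=0$ and $m_{G_1}(1)=1-b_G=0$. Let $U_0=G(f^{-1/\alpha}\xi)$ and $U_1=G_1(f^{-1/\alpha}\xi)$. The second derivative of $\vartheta\mapsto G(e^{-\vartheta/\alpha}y)$ is bounded uniformly in $y$, so
\begin{align*}
Y=\theta+U_0+zU_1+O(z^2).
\end{align*}
Let $\Pi$ be the projection onto the span of $\phi_0,\dots,\phi_N$. Then $\Pi Y=\Pi\theta+\Pi\bar U_0+\Upsilon$, where
\begin{align*}
\Upsilon=\Pi\big(\E U_0+z\,\E U_1+z_1\bar U_1+z_2\bar U_1+O(z^2)\big).
\end{align*}
By Lemma \ref{lem:local}(i), the first two terms have norm $O(n^{-1/2})$. The third satisfies $\Pi(z_1\bar U_1)=\Pi(z_1\cdot K_{3N}*\bar U_1)$. The argument for \eqref{eq:sup} applies to $U_1$, so by \eqref{eq:z} this term has norm $O(n^{-1/2}\log n)$. Lemma \ref{lem:local}(ii) gives $\E\|\Pi(z_2\bar U_1)\|_2^2\le CN\|z_2\|_2^2/n=O(n^{-1}\log n)$. The last term has norm $o(r_n)$ by \eqref{eq:z}. Hence
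\begin{align}\label{eq:rem}
\E\big[\|\Upsilon\|_2^2\one_{\mathcal G}\big]=o(r_n^2).
\end{align}
By Lemma \ref{lem:local}(v), the centered errors $e_k=\langle\bar U_0,\phi_k\rangle$ satisfy, uniformly in $k\le N$,
\begin{align}\label{eq:noise}
n\,\E e_k^2\to\sigma_F^2/(\pi b_F^2)\in[\rho_\alpha,\rho).
\end{align}

\emph{Step 4: blockwise shrinkage.} Fix $\epsilon>0$. Split $\{0,\dots,N\}$ into $\{0\}$ and the nonempty sets among $\{k\le N:(1+\epsilon)^j\le k<(1+\epsilon)^{j+1}\}$, $j\ge0$. There are $O(\log n)$ such blocks $B$. On each block apply the map
\begin{align*}
S_B(y)=(1-t_B/|y|^2)_+\,y,\qquad t_B=\rho|B|/n,
\end{align*}
to the vector $(\langle Y,\phi_k\rangle)_{k\in B}$. Estimate $\theta_k$ by zero for $k>N$. The maps $S_B$ have Lipschitz constant $2$. By \eqref{eq:rem}, it therefore suffices to bound the risk for the inputs $y=\theta_B+e_B$.

For every $l\in[0,1]$,
\begin{align*}
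|ly-\theta_B|^2=\big\{(1-l)^2|y|^2+2lt_B\big\}-|e_B|^2+2l(|e_B|^2-t_B)-2(1-l)\,\theta_B\cdot e_B ,
\end{align*}
and $\hat l=(1-t_B/|y|^2)_+$ minimizes the term in braces. By \eqref{eq:noise} and Lemma \ref{lem:local}(iv),
\begin{align*}
\E(|e_B|^2-t_B)_+\le\frac{\Var|e_B|^2}{t_B-\E|e_B|^2}\le\frac Cn .
\end{align*}
Further, $(1-\hat l)|\theta_B|\le\min(|\theta_B|,\sqrt{t_B}+|e_B|)$, and $\E(\theta_B\cdot e_B)^2\le C|\theta_B|^2/n$ by Lemma \ref{lem:local}(ii). Every block satisfies $\min(|\theta_B|,\sqrt{t_B})\le Cr_n$: use $t_B$ if the block starts below $k_*$ and $\theta_B$ otherwise. Hence $\E(1-\hat l)|\theta_B\cdot e_B|\le Cr_nn^{-1/2}$. Altogether, for every deterministic $l\in[0,1]$,
\begin{align*}
\E|S_B(y)-\theta_B|^2\le(1-l)^2|\theta_B|^2+l^2\,\E|e_B|^2+2l\big(t_B-\E|e_B|^2\big)+Cr_nn^{-1/2}.
\end{align*}
Choose $l=l_{\min B}$ and sum over the blocks. The first terms and $\sum_{k>N}\theta_k^2$ add up to at most $Qk_*^{-2\beta}$. For $i=1,2$ we have $\sum_B|B|\,l_{\min B}^i\le(1+\epsilon+o(1))\sum_kl_k^i$. The last terms add up to $o(r_n^2)$. By \eqref{eq:pinsker} and \eqref{eq:noise}, the risk is at most
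\begin{align}\label{eq:fixed}
\big((1+\epsilon)(3\rho/\rho_\alpha-2)+o(1)\big)\,\mathcal R_n .
\end{align}
This estimator uses neither $\beta$ nor $Q$.

\emph{Step 5: unknown $\alpha$.} The function $\alpha\mapsto\rho_\alpha$ is finite and upper semicontinuous. So there are continuous functions $\rho^{(j)}(\alpha)>\rho_\alpha$ which decrease pointwise to $\rho_\alpha$. Fix $j\ge2$. Cover $[1/j,2-1/j]$ by finitely many open intervals such that, on the $i$-th one, a fixed pair $(F_i,\rho_i)$ is admissible and $\rho_i<\rho^{(j)}$. Let $(\pi_i)$ be a smooth partition of unity on $[1/j,2-1/j]$ with compact supports in these intervals.

Let $\hat\theta_i(a)$ be the estimator of Step 4 for $(F_i,\rho_i)$ and $\epsilon=1/j$, computed as if $\alpha$ were equal to $a$. Put $\hat\theta^{(j)}(a)=\sum_i\pi_i(a)\hat\theta_i(a)$. By convexity of the loss, $\hat\theta^{(j)}(\alpha)$ satisfies \eqref{eq:fixed} with $\rho^{(j)}(\alpha)$ in place of $\rho$.

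The value $a$ enters $Y$ in two ways. It enters through $m_F(1)$ and $b_F$, which are continuously differentiable in $a$. It also enters through the factor $(ne^{-\bar\theta}/2\lambda_a)^{1/a}$ in the argument of $F$. Since $y\cdot\nabla F(y)$ is bounded, the map $a\mapsto\hat\theta^{(j)}(a)\in L^2$ has Lipschitz constant $C\log n$ on $\mathcal G$. By \eqref{eq:alpha},
\begin{align*}
\|\hat\theta^{(j)}(\hat\alpha)-\hat\theta^{(j)}(\alpha)\|_2\le Cn^{-1/2}\log^2n=o(r_n).
\end{align*}
Thus there is an $n_j$ such that, for $n\ge n_j$, the maximal risk of $\hat\theta^{(j)}(\hat\alpha)$ is at most
\begin{align*}
\big((1+1/j)(3\rho^{(j)}(\alpha)/\rho_\alpha-2)+1/j\big)\,\mathcal R_n
\end{align*}
for all $\alpha\in[1/j,2-1/j]$, $\beta\in[1/2+1/j,j]$ and $Q\in[1/j,j]$. Take $\hat\theta_n=\hat\theta^{(j)}(\hat\alpha)$, where $j\le n$ is the largest index with $n_j\le n$.
\end{proof}

\section{Frequency estimation}\label{sec:freq}

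Order the series of \cite[Theorem 2]{HS} by amplitude and fold its frequencies into $[0,\pi]$. This gives
\begin{align*}
X(t)=\sum_{j\ge1}R_j\cos(\Theta_j+tZ_j),\qquad t\in\mathbb Z,\quad R_1>R_2>\dots,
\end{align*}
where the triples $(R_j,\Theta_j,Z_j)$ form a Poisson process on $(0,\infty)\times[0,2\pi)\times[0,\pi]$ with intensity proportional to $r^{-1-\alpha}f(z)$. In particular $j^{1/\alpha}R_j$ converges a.s.\ to a positive constant. The pairs $(\Theta_j,Z_j)$ are i.i.d.\ and independent of the amplitudes.

Let $w\ge0$ be a nonzero taper which is symmetric about $1/2$, and put
\begin{align*}
W(u)=\int w(t)\cos\big((t-\tfrac12)u\big)\,dt,\qquad d_n(x)=\frac2n\sum_{t=1}^nw(t/n)X(t)e^{-i(t-n/2)x}.
\end{align*}
Recursively, let $\hat Z_k$ maximize $|d_n|$ among the points of $[0,\pi]$ at distance at least $n^{-3/4}$ from $\hat Z_1,\dots,\hat Z_{k-1}$.

\begin{thm}\label{thm:freq}
Let $\alpha\in(0,2)$ and let $f\in\mathcal D$ be continuous. For every $k$,
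\begin{align*}
n^{1+1/\alpha}(\hat Z_k-Z_k)\ \stackrel{d}{\longrightarrow}\ \frac{\big(2\lambda_\alpha f(Z_k)\int_\R|W'|^\alpha\big)^{1/\alpha}}{R_k|W''(0)|}\,S ,
\end{align*}
where $S$ has characteristic function $e^{-|s|^\alpha}$ and is independent of $(R_k,Z_k)$.
\end{thm}
\begin{proof}
The phases $\Theta_j'=\Theta_j+nZ_j/2$ are again independent and uniform. By Poisson summation,
\begin{align*}
d_n(x)=\sum_jR_j\big(e^{i\Theta_j'}W_n(Z_j-x)+e^{-i\Theta_j'}W_n(-Z_j-x)\big),\qquad W_n(y)=\sum_{m\in\mathbb Z}(-1)^{mn}W(n(y+2\pi m)).
\end{align*}
The terms with $j>n^{1/4}$ add up to $e^{inx/2}$ times a trigonometric polynomial of degree $n$. Condition on the amplitudes and frequencies, and apply Hoeffding's inequality on a grid of $O(n)$ points. This shows that the polynomial is uniformly $O_P\big((\log n\sum_{j>n^{1/4}}R_j^2)^{1/2}\big)=o_P(1)$. By Bernstein's inequality, its first two derivatives are $o_P(n)$ and $o_P(n^2)$.

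With probability $1-O(n^{-1/6})$, the $Z_j$ with $j\le n^{1/4}$ are at distance at least $n^{-2/3}$ from each other and from $0$ and $\pi$. Let $Z_j$ be the nearest of them to $x$. Since $W$ decays rapidly,
\begin{align}\label{eq:peak}
d_n(x)=R_je^{i\Theta_j'}W(n(Z_j-x))+o_P(1)
\end{align}
uniformly on $[0,\pi]$, together with two derivatives in the variable $nx$. As $|W(u)|<W(0)$ for $u\ne0$, induction on $k$ gives $\hat u:=n(\hat Z_k-Z_k)=o_P(1)$.

Let $H(u)=|d_n(Z_k+u/n)|^2$. With probability tending to one, $H'(\hat u)=0$. By \eqref{eq:peak} and $W'(0)=0$, we have $H''(u)=2R_k^2W(0)W''(0)+o_P(1)$ uniformly between $0$ and $\hat u$. Also $H'(0)=2\re\big(\overline{d_n(Z_k)}\,d_n'(Z_k)\big)/n$. Using $W'(0)=0$ again, and $\sum R_j^2<\infty$,
\begin{align*}
n^{-1}d_n'(Z_k)=-\sum_{j>k}R_je^{i\Theta_j'}W'(n(Z_j-Z_k))+o_P(n^{-1/\alpha}).
\end{align*}
Given the first $k$ triples, the others form a Poisson process restricted to $r<R_k$. In the variables $n^{1/\alpha}r$ and $u=n(z-Z_k)$, its intensity has the same form, with $f(Z_k+u/n)$ in place of $f(z)$ and the bound $n^{1/\alpha}R_k\to\infty$ in place of $R_k$. Apply dominated convergence in the Poisson characteristic function. It shows that $n^{1/\alpha}$ times the last sum converges conditionally in law to an isotropic variable with characteristic function $\exp\{-2\lambda_\alpha f(Z_k)|s|^\alpha\int|W'|^\alpha\}$. The mean value theorem now gives
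\begin{align*}
\hat u=-\frac{\re\big(e^{-i\Theta_k'}n^{-1}d_n'(Z_k)\big)}{R_kW''(0)}+o_P(n^{-1/\alpha}),
\end{align*}
and the claim follows.
\end{proof}

For every $\alpha<2$, this rate is faster than the classical rate $n^{-3/2}$ for a sinusoid in stationary noise of finite variance \cite{Hannan}.

\section{Conclusion}

Non-ergodicity does not slow down spectral density estimation for SRH $S\alpha S$ processes. In terms of Fisher information and of exact minimax risk, $n$ observations of one path are worth $J_\alpha n$ observations of a Gaussian process. Ignorance of $\alpha$ and of the smoothness costs nothing asymptotically.

Some questions remain open. The constant $J_\alpha$ is characterized by \eqref{eq:J} and by $J_\alpha=\lim2\I_n(1,1)/n$, but we have no closed form for it. The estimator \eqref{eq:fhat} is explicit, whereas the efficient estimator rests on a diagonal argument and is not proposed for computation. We have not proved asymptotic equivalence to a white noise model in Le Cam's sense, nor a lower bound matching Theorem \ref{thm:freq}.

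\begin{thebibliography}{99}
\bibitem{BL} E.~Belitser, B.~Levit. On minimax filtering over ellipsoids. Math. Methods Statist. 4 (1995), 259--273.
\bibitem{CHW} S.~Cambanis, C.~D.~Hardin Jr., A.~Weron. Ergodic properties of stationary stable processes. Stochastic Process. Appl. 24 (1987), 1--18.
\bibitem{CT} L.~Cavalier, A.~B.~Tsybakov. Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. Math. Methods Statist. 10 (2001), 247--282.
\bibitem{DAF} J.-P.~Delmas, H.~Abeida, S.~Fortunati. On the parametric and semiparametric Fisher information matrix for non-zero mean stationary spherical invariant random processes. arXiv:2609.20469 (2026).
\bibitem{DKS} A.~Dembo, A.~Kagan, L.~A.~Shepp. Remarks on the maximum correlation coefficient. Bernoulli 7 (2001), 343--350.
\bibitem{EP} S.~Yu.~Efroimovich, M.~S.~Pinsker. Learning algorithm for nonparametric filtering. Autom. Remote Control 45 (1984), 1434--1440.
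\bibitem{GL} R.~D.~Gill, B.~Y.~Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. Bernoulli 1 (1995), 59--79.
\bibitem{Golubev} G.~K.~Golubev. Nonparametric estimation of smooth spectral densities of Gaussian stationary sequences. Theory Probab. Appl. 38 (1993), 630--639.
\bibitem{GNZ} G.~K.~Golubev, M.~Nussbaum, H.~H.~Zhou. Asymptotic equivalence of spectral density estimation and Gaussian white noise. Ann. Statist. 38 (2010), 181--214.
\bibitem{Hannan} E.~J.~Hannan. The estimation of frequency. J. Appl. Probab. 10 (1973), 510--519.
\bibitem{HS} L.~V.~Hoang, E.~Spodarev. Non-ergodic statistics and spectral density estimation for stationary real harmonizable symmetric $\alpha$-stable processes. Bernoulli 31 (2025), 162--186. Numbering as in arXiv:2209.04315.
\bibitem{HS2} L.~V.~Hoang, E.~Spodarev. Non-ergodic inference for stationary-increment harmonizable stable processes. arXiv:2408.09950 (2024).
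\bibitem{Hsing} T.~Hsing. Limit theorems for stable processes with application to spectral density estimation. Stochastic Process. Appl. 57 (1995), 39--71.
\bibitem{Kou} I.~A.~Koutrouvelis. Regression-type estimation of the parameters of stable laws. J. Amer. Statist. Assoc. 75 (1980), 918--928.
\bibitem{MB} M.~Madiman, A.~Barron. Generalized entropy power inequalities and monotonicity properties of information. IEEE Trans. Inform. Theory 53 (2007), 2317--2329.
\bibitem{MC} E.~Masry, S.~Cambanis. Spectral density estimation for stationary stable processes. Stochastic Process. Appl. 18 (1984), 1--31.
\bibitem{Pinsker} M.~S.~Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. Probl. Inf. Transm. 16 (1980), 120--133.
\bibitem{Sabre} R.~Sabre. Discrete estimation of spectral density for symmetric stable process. Statistica 60 (2000), 497--519.
\bibitem{ST} G.~Samorodnitsky, M.~S.~Taqqu. Stable Non-Gaussian Random Processes. Chapman and Hall, 1994.
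\bibitem{Tsy} A.~B.~Tsybakov. Introduction to Nonparametric Estimation. Springer, 2009.
\bibitem{Zyg} A.~Zygmund. Trigonometric Series, 3rd ed. Cambridge University Press, 2002.
\end{thebibliography}

\appendix
\section{Computations in the proof of Lemma \ref{lem:local}}\label{app}

For $s\in\R^d$ put $v_s=\sum_js_jv_j$. Poisson summation gives $s\cdot\xi(x)=I(q_{s,x})$, where
\begin{align*}
q_{s,x}(y)=n^{1/\alpha}\sum_{k\in\mathbb Z}\Big\{v_s\big(n(y-x+2\pi k)\big)+\overline{v_s\big(n(-y-x+2\pi k)\big)}\Big\}.
\end{align*}
Let $x,y\in[0,\pi]$. Apart from $y-x$ itself, each of the numbers $\pm y-x+2\pi k$ has modulus at least $\max(|y-x|,\sin x)$. Since the $v_j$ are Schwartz functions, for every $\kappa$ we have
\begin{align}\label{eq:q}
\begin{split}
|q_{s,x}(y)|&\le C_\kappa|s|n^{1/\alpha}(1+n|y-x|)^{-\kappa},\\
|q_{s,x}(y)-n^{1/\alpha}v_s(n(y-x))|&\le C_\kappa|s|n^{1/\alpha}(1+n|y-x|)^{-\kappa}(1+n\sin x)^{-\kappa}.
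\end{split}
\end{align}
Below, the brackets $[q_{s,x}]_g$ are integrals over $[0,\pi]$. For a bounded periodic $g$, the substitution $y=x+u/n$ yields
\begin{align}\label{eq:mean}
[q_{s,x}]_g=g(x)[v_s]+O\big(|s|^\alpha\Omega_g(x)\big).
\end{align}

\emph{Proof of (i) and (ii).} We have $\E U(x)=\int e^{-c(x)[q_{s,x}]_f}\nu(ds)$ and $m_F(a)=\int e^{-a[v_s]}\nu(ds)$. So \eqref{eq:mean} gives (i). Integrating \eqref{eq:cov} with respect to $\nu\otimes\bar\nu$ and using \eqref{eq:q}, we obtain
\begin{align}\label{eq:decay}
|\Cov(U(x),U(x'))|\le C(1+n|x-x'|)^{-2},\qquad x,x'\in[0,\pi].
\end{align}
Part (ii) follows from this and $2|a(x)a(x')|\le a(x)^2+a(x')^2$.

\emph{Proof of (v).} Fix $u,s,s'$ and let $x'=x+u/n$. By \eqref{eq:q} and regularity,
\begin{align*}
\big[c(x)^{1/\alpha}q_{s,x}-c(x')^{1/\alpha}q_{s',x'}\big]_f\to[v_s-v_{s'}(\cdot-u)]
\end{align*}
uniformly in $x\in[n^{-1/2},\pi-n^{-1/2}]$. The cases $s=0$ and $s'=0$ are included. Hence $\Cov(U(x),U(x'))\to\Cov(F(\eta(0)),F(\eta(u)))$ uniformly in these $x$. Dominated convergence, justified by \eqref{eq:decay}, gives the variance formula. The derivative of $\E_{f+\tau g}U(x)$ at $\tau=0$ is
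\begin{align*}
-\int c(x)[q_{s,x}]_g\,e^{-c(x)[q_{s,x}]_f}\nu(ds).
\end{align*}
By \eqref{eq:mean}, it equals $b_Fg(x)/f(x)+O(\Omega_f(x)+\Omega_g(x))$. Integration against $a$ finishes the proof of (v).

\emph{Proof of (iii).} We may assume $\gamma<1$. Split $[0,\pi]$ into intervals $E_j$ of equal length $\ell\asymp n^{\gamma-1}$. For $x\in E_j$, define $\tilde U(x)$ like $U(x)$, but with $M$ restricted to $E_{j-1}\cup E_j\cup E_{j+1}$. By \eqref{eq:q}, the discarded part of $\xi(x)$ has stable coordinates of scale $O(n^{-\kappa})$ for every $\kappa$. As $F$ is bounded and Lipschitz,
\begin{align}\label{eq:trunc}
\sup_x\E|U(x)-\tilde U(x)|=O(n^{-\kappa})\quad\text{for every }\kappa .
\end{align}
The variables $\int_{E_j}a(\tilde U-\E\tilde U)$ are independent when $j$ runs through one residue class modulo $3$. They are bounded by $C\|a\|_\infty\ell$. By \eqref{eq:decay} and \eqref{eq:trunc}, their variances add up to at most $C\|a\|_2^2/n$. Bernstein's exponential inequality on each residue class gives (iii) for $\tilde U$. Markov's inequality and \eqref{eq:trunc} transfer it to $U$.

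\emph{Proof of (iv).} Take $\gamma=1/6$. All variables are bounded, so by \eqref{eq:trunc} we may replace $U$ by $\tilde U$. For $e_k=\langle\tilde U-\E\tilde U,\phi_k\rangle$,
\begin{align*}
\Var\sum_{k\in B}e_k^2=2\sum_{k,l\in B}\Cov(e_k,e_l)^2+\sum_{k,l\in B}\operatorname{cum}(e_k,e_k,e_l,e_l).
\end{align*}
By (ii), the covariance matrix has operator norm at most $C/n$. So the first sum is at most $C|B|/n^2$. The joint cumulant of $\tilde U(x_1),\dots,\tilde U(x_4)$ is bounded, and it vanishes unless the four points lie within $C\ell$ of each other. Therefore the second sum is at most $C|B|^2\ell^3\le C|B|^2n^{-5/2}\le C|B|/n^2$.

All constants above can be chosen uniformly for $\alpha$ in a compact subset of $(0,2)$, and the limits in (v) are uniform there as well. \qed

\end{document}
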